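# The universal property of the matrix monoid over an arbitrary commutative ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baez and Trimble proved that, over a field of characteristic zero, $\mathrm{Rep}(M_n)$ is the free 2-rig on an object $x$ with $\Lambda^{n+1}x=0$. We remove the hypothesis on the base. Over any commutative ring, $\mathrm{Rep}(M_n)$ is the free exact 2-rig on an object $x$ with $\Lambda^{n+1}x=0$ whose exterior algebra is Koszul as an algebra and as a coalgebra. Koszulness need only be checked in degrees $p^r$ with $p$ not invertible, and in characteristic $p$ no such degree greater than $2$ can be omitted. The case $n=\infty$ characterizes Touzé's admissible categories, a problem he left open. As an application we obtain an intrinsic Tannakian recognition theorem over $\mathbb Z$.

## 1. Introduction

A *2-rig* over a commutative ring $k$ is an additive, idempotent complete, $k$-linear symmetric monoidal category. A *map* of 2-rigs is a $k$-linear strong symmetric monoidal functor. Let $M_n$ be the monoid scheme of $n\times n$ matrices, let $V$ be its tautological representation, and put $a_d=\sum_{\sigma\in S_d}\mathrm{sgn}(\sigma)\sigma$.

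### 1.1 Previous results

* Baez and Trimble [BT] proved that over a field of characteristic zero, maps $\mathrm{Rep}(M_n)\to\mathcal E$ correspond to objects $x$ with $\Lambda^{n+1}x=0$.

* Coulembier [C2] gave a short proof using [DP], and settled the corresponding conjectures for the classical groups in characteristic zero. In characteristic $p$, his argument for $M_n$ describes only the summands of sums of tensor powers of $V$. For $n\ge2$ these do not exhaust $\mathrm{Rep}(M_n)$: the Frobenius twist of $V$ is not among them.

* Touzé [T] treated the category $\mathcal P$ of strict polynomial functors (the case $n=\infty$) over any field, for abelian targets with exact tensor product. An exact map out of $\mathcal P$ is determined by the image $x$ of the identity functor, but need not exist. He calls a target *admissible* if it exists for every $x$. He proves that vector spaces are admissible, and that admissibility is preserved by two operations:
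  * passing to the quotient by a Serre tensor ideal;
  * passing to a category whose exact sequences are tested by a family of maps to admissible categories.

  When the test maps land in vector spaces, he also determines the factorizations through finite $n$. He leaves the description of admissible categories open, and asks [T, Questions 10]:

  **(A)** Is there an admissible category that cannot be built from vector spaces by these operations?

  **(B)** What are examples of non-admissible categories in characteristic $2$? In odd characteristic, is there one without super vector spaces as a subquotient?

* Intrinsic criteria for the existence of fibre functors are due to Deligne [De] for rigid categories in characteristic zero, to Coulembier [C1] for rigid categories in characteristic $p$, and to Schäppi [S] for non-rigid categories over $\mathbb Q$-algebras.

### 1.2 Definitions

An *exact 2-rig* is a 2-rig with a Quillen exact structure for which each functor $X\otimes-$ is exact. We use the terms inflation, deflation and conflation. A complex is *acyclic* if it is spliced from conflations. Every 2-rig is an exact 2-rig for the split structure. An *abelian 2-rig* is one that is abelian and has exact tensor product. We enlarge the universe when a small category is needed.

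For $1\le n<\infty$, let $\mathcal R_n$ be the exact 2-rig of representations of $M_n$ on finitely generated projective $k$-modules. Let $\mathcal R_\infty$ be the exact 2-rig of strict polynomial functors of bounded degree with finitely generated projective values. In $\mathcal R_\infty$, $V$ denotes the identity functor.

For an object $x$ of an exact 2-rig, consider the following condition.

**(I$_d$)** The endomorphism $a_d$ of $x^{\otimes d}$ factors as a deflation $\pi_d\colon x^{\otimes d}\to\Lambda^dx$ followed by an inflation $\iota_d\colon\Lambda^dx\to x^{\otimes d}$.

Thus $\Lambda^dx$ always means the image of $a_d$. In an abelian 2-rig, (I$_d$) is automatic.

Suppose all (I$_d$) hold. For a composition $\lambda$ with positive parts, put $\Lambda^\lambda x=\bigotimes_i\Lambda^{\lambda_i}x$, and define $a_\lambda,\pi_\lambda,\iota_\lambda$ likewise. By Lemma 3.1 below there are unique maps
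$$\mu\colon\Lambda^ax\otimes\Lambda^bx\to\Lambda^{a+b}x,\qquad \delta\colon\Lambda^{a+b}x\to\Lambda^ax\otimes\Lambda^bx$$
with $\mu\pi_{(a,b)}=\pi_{a+b}$ and $\iota_{(a,b)}\delta=\iota_{a+b}$. Their alternating sums are the differentials of the bar and cobar complexes
$$B_d(x)=\Big(x^{\otimes d}\to\bigoplus_{\ell(\lambda)=d-1}\Lambda^\lambda x\to\cdots\to\Lambda^dx\Big),$$
$$C_d(x)=\Big(\Lambda^dx\to\cdots\to\bigoplus_{\ell(\lambda)=d-1}\Lambda^\lambda x\to x^{\otimes d}\Big).$$
Here $\lambda$ runs over compositions of $d$, $\ell(\lambda)$ is the number of parts, and $x^{\otimes d}$ lies in degree $0$.

**(B$_d$)** $B_d(x)$ can be augmented to an acyclic complex $0\to\Gamma^dx\to B_d(x)\to0$.

**(C$_d$)** $C_d(x)$ can be augmented to an acyclic complex $0\to C_d(x)\to S^dx\to0$.

We call $x$ **Koszul** if (I$_d$), (B$_d$) and (C$_d$) hold for all $d\ge1$. Put
$$Q(k)=\{p^r: r\ge1,\ p\text{ a prime not invertible in }k\}.$$

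### 1.3 New results

**Theorem 1.** *Let $k$ be any commutative ring, let $1\le n\le\infty$, and let $\mathcal E$ be an exact 2-rig over $k$.*

*(a) The functor $F\mapsto F(V)$ is an equivalence from the category of exact maps $\mathcal R_n\to\mathcal E$ and monoidal natural transformations to the full subcategory of Koszul objects $x\in\mathcal E$ with $\Lambda^{n+1}x=0$. For $n=\infty$ the last condition is omitted.*

*(b) If (I$_q$) holds for all $q\in Q(k)$, then every (I$_d$) holds. In that case the conditions (B$_q$) for $q\in Q(k)$ imply every (B$_d$), and likewise for (C).*

If $k\supseteq\mathbb Q$, then $Q(k)$ is empty and all conflations in $\mathcal R_n$ split. So the theorem of Baez and Trimble is a special case.

In an abelian 2-rig, let $S^dx$ and $\Gamma^dx$ be the coinvariants and invariants of $S_d$ on $x^{\otimes d}$. We have the Koszul complexes
$$K_d(x)\colon\quad 0\to\Lambda^dx\to\Lambda^{d-1}x\otimes x\to\cdots\to x\otimes S^{d-1}x\to S^dx\to0,$$
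$$K_d^\vee(x)\colon\quad 0\to\Gamma^dx\to x\otimes\Gamma^{d-1}x\to\cdots\to\Lambda^{d-1}x\otimes x\to\Lambda^dx\to0.$$
Their terms are subquotients of $x^{\otimes d}$, and their differentials are induced by its identity map.

**Theorem 2.** *Let $\mathcal A$ be an abelian 2-rig over $k$, let $x\in\mathcal A$, and let $n<\infty$.*

*(a) The object $x$ is Koszul if and only if $K_q(x)$ and $K_q^\vee(x)$ are exact for all $q\in Q(k)$. Hence, over a field, $\mathcal A$ is admissible if and only if these complexes are exact for every object.*

*(b) Suppose $\Lambda^{n+1}x=0$. If $\Lambda^nx$ is invertible, or if $\mathcal A$ has no nonzero $\otimes$-nilpotent objects, then exactness of the $K_q(x)$ alone implies that $x$ is Koszul.*

*(c) Suppose $k$ is a field and tensor products of nonzero objects of $\mathcal A$ are nonzero. There is a faithful exact map $\mathcal R_n\to\mathcal A$ with $V\mapsto x$ if and only if, for every $d$, the annihilators of $x^{\otimes d}$ and $(k^n)^{\otimes d}$ in $kS_d$ coincide.*

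Touzé's sufficient conditions for admissibility follow from (a), because exact maps commute with the formation of these complexes.

**Theorem 3.** *Let $k$ be a field of characteristic $p$.*

*(a) For each $q=p^r>2$ there is an abelian 2-rig $\mathcal A_q$ with an object $x$ such that $\Lambda^3x=0$ and all the conditions (B$_d$), (C$_d$) hold except (B$_q$). In $\mathcal A_q^{\mathrm{op}}$ they all hold except (C$_q$). Thus for $n\geq2$ no finite set of degrees suffices in Theorem 1.*

*(b) The category $\mathcal A_q$ is not admissible. For odd $p$ it does not have super vector spaces as a subquotient.*

*(c) If $p=2$, there is an admissible category that cannot be built from vector spaces by Touzé's operations.*

This answers Question (B), and answers Question (A) in characteristic $2$. We do not settle Question (A) in other characteristics.

Say that $x$ is *Koszul of rank $n$* if it is Koszul, $\Lambda^{n+1}x=0$, and $\Lambda^nx$ is invertible. A *Grothendieck tensor category* is a Grothendieck abelian category with a symmetric monoidal structure that is cocontinuous in each variable. We regard it as an exact 2-rig over $\mathbb Z$ using the *pure* exact sequences, those that remain exact after tensoring with any object. An *Adams stack* is the stack associated to a flat affine groupoid whose quasi-coherent sheaves are generated by vector bundles.

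**Theorem 4.** *Let $1\le n<\infty$.*

*(a) Over any commutative ring, the groupoid of exact maps $\mathrm{Rep}(GL_n)\to\mathcal E$ is equivalent to the groupoid of Koszul objects of rank $n$ in $\mathcal E$.*

*(b) An object $x$ of a Grothendieck tensor category is Koszul of rank $n$ if and only if $A\otimes x\cong A^{\oplus n}$ as $A$-modules for some faithfully flat commutative algebra $A$.*

*(c) A Grothendieck tensor category with finitely presentable unit is equivalent to $\mathrm{QCoh}(X)$ for an Adams stack $X$ if and only if it is generated by a set of Koszul objects of finite ranks.*

*(d) A rigid abelian 2-rig over a field $k$ with $\mathrm{End}(\mathbf 1)=k$ is Tannakian if and only if every object $x$ has a vanishing exterior power and $K_q(x)$ is exact for all $q\in Q(k)$.*

The proof of Theorem 1 first defines a functor on tilting modules. It then extends this functor to the derived category, using the tilting theory of Ringel and Donkin. The Koszul conditions say exactly that the extension sends representations to objects concentrated in degree zero. Failure of exactness of Koszul complexes in exotic tensor categories was studied in [E, BE]. Our results show that, with $\Lambda^d$ defined as above, such failure is the only obstruction.

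## 2. Background

### 2.1 Derived categories

Let $\mathcal E$ be an idempotent complete exact category. We use the following standard facts.

* The functor $\mathcal E\to D^b(\mathcal E)$ is fully faithful and sends conflations to triangles [Ke].
* If $gf$ is a deflation, then so is $g$, and dually [Bü, Prop. 7.6].
* There is a fully faithful exact embedding of $\mathcal E$ in an abelian category that reflects exactness, and such that a morphism that becomes an epimorphism is a deflation [Bü, Thm. A.1].

Let $D^{\le0}$ consist of the objects of $D^b(\mathcal E)$ with no cohomology in positive degrees, computed in this embedding. Define $D^{\ge0}$ dually, using the embedding of $\mathcal E^{\mathrm{op}}$. If $\mathcal E$ is abelian we use the identity embeddings.

**Lemma 2.1.**

*(a) The essential image of $\mathcal E$ in $D^b(\mathcal E)$ is $D^{\le0}\cap D^{\ge0}$. In particular it is closed under summands.*

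*(b) A bounded complex $Y$ in degrees $\ge0$ lies in this image if and only if it has an acyclic augmentation $0\to Z\to Y\to0$. The dual statement also holds.*

*(c) A triangle with all three vertices in $\mathcal E$ gives a conflation.*

*Proof.* Suppose $Y$ has top degree $t$ and $H^t(Y)=0$ in the first embedding. Then $Y^{t-1}\to Y^t$ is a deflation, and we may replace these two terms by its kernel. Iterating shows that an object of $D^{\le0}$ can be truncated to degrees $\le0$. If it started in degrees $\ge0$, the process yields an acyclic augmentation. This proves the nontrivial direction of (b).

Dually, an object of $D^{\ge0}$ is isomorphic to a complex in degrees $\ge0$. Together with the previous paragraph this proves (a). Part (c) follows from the long exact cohomology sequence, since the embedding reflects exactness. ∎

If $\mathcal E$ is an exact 2-rig, the bounded acyclic complexes form a tensor ideal. So $D^b(\mathcal E)$ is symmetric monoidal.

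### 2.2 Polynomial representations

For finite $n$, the degree $d$ part of $\mathcal R_n$ consists of the modules over the Schur algebra $S_k(n,d)$ that are finitely generated projective over $k$. Evaluation $\mathcal R_\infty\to\mathcal R_n$ is an equivalence in degrees $d\le n$.

As a module, $S_k(n,d)$ is a direct sum of modules $\Gamma^\lambda V=\bigotimes_i\Gamma^{\lambda_i}V$. Contravariant duality is an exact anti-equivalence exchanging $\Gamma^\lambda V$ and $S^\lambda V$. See [Kr] for these facts. We quote three further classical results.

**(F1)** The object $V$ is Koszul, and $\Lambda^dV$, $\Gamma^dV$, $S^dV$ are the usual powers. The complex $K_d(V)$ is acyclic. This is the Koszul property of the exterior algebra of a free module; see for example [To].

**(F2)** In $\mathcal R_\infty$, the object $V^{\otimes d}$ is projective and injective, with endomorphism ring $kS_d$ [Kr]. The annihilator of $(k^n)^{\otimes d}$ in $kS_d$ is zero for $d\le n$, and is the two-sided ideal generated by $a_{n+1}$ for $d>n$ ([DP, Thm. 4.2], [H]).

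**(F3)** The Schur algebra is split quasi-hereditary [AB, G, Do]. We use the following statements about its Weyl modules $\Delta(\nu)$ and dual Weyl modules $\nabla(\nu)$, indexed by partitions of $d$ with at most $n$ rows.

* Each $\Delta(\nu)$ has a finite resolution by finitely generated projectives.
* $\mathrm{Ext}^i(\Delta(\nu),\nabla(\nu'))$ is free of rank one if $i=0$ and $\nu=\nu'$, and is zero otherwise.
* As a bimodule, the Schur algebra has a finite filtration whose factors are tensor products of a left and a right Weyl module.
* Each $\Lambda^\lambda V$ has a $\Delta$-filtration and a $\nabla$-filtration [ABW].
* Evaluation $\mathcal R_\infty\to\mathcal R_n$ preserves $\Delta(\nu)$, $\nabla(\nu)$ and the generator of $\mathrm{Hom}(\Delta(\nu),\nabla(\nu))$ if $\nu$ has at most $n$ rows. Otherwise it kills both modules.

The statements in (F3) hold over $\mathbb Z$. They pass to any $k$ by base change, because the modules involved are $\mathbb Z$-free and the Ext groups are computed by bounded complexes of finitely generated free abelian groups.

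**Lemma 2.2.** *For $1\le n\le\infty$:*

*(a) Every object of $\mathcal R_n$ has a finite resolution by summands of finite sums of objects $\Gamma^\lambda V$, and a finite coresolution by summands of finite sums of objects $S^\lambda V$.*

*(b) $\mathrm{Ext}^i(\Lambda^\lambda V,\Lambda^\nu V)=0$ for $i>0$.*

*(c) Evaluation $\mathcal R_\infty\to\mathcal R_n$ is surjective on $\mathrm{Hom}(\Lambda^\lambda V,\Lambda^\nu V)$.*

*Proof.* By (F3), the Schur algebra $S$ has a finite resolution by finitely generated projective bimodules. This resolution splits as a complex of right modules. Tensoring it with $M$ gives a finite resolution of $M$ by summands of finite sums of $S\otimes_kM$. These are projective because $M$ is $k$-projective. Together with duality, this proves (a).

Part (b) follows from the two filtrations in (F3). For (c), filter the source by Weyl modules and the target by dual Weyl modules. By the vanishing of $\mathrm{Ext}^1$, both Hom groups acquire filtrations with factors of the form $\mathrm{Hom}(\Delta,\nabla)$. Evaluation is surjective on each factor. ∎

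Let $\mathcal T_n\subseteq\mathcal R_n$ be the full sub-2-rig of summands of finite sums of objects $\Lambda^\lambda V$. The empty composition gives the unit.

**Lemma 2.3.** *The symmetric monoidal triangulated functor $J\colon K^b(\mathcal T_n)\to D^b(\mathcal R_n)$ is an equivalence.*

*Proof.* It is fully faithful by Lemma 2.2(b) and induction on the lengths of complexes. Its source is idempotent complete [BS], so its essential image is a triangulated subcategory closed under summands and tensor products. The image contains $\Gamma^dV\cong B_d(V)$. By Lemma 2.2(a) it is everything. ∎

## 3. Proof of Theorem 1

We may assume that $\mathcal E$ is strict monoidal. For $m\le\infty$, let $\mathcal T^{\le m}\subseteq\mathcal T_\infty$ be the full sub-2-rig generated by the $\Lambda^eV$ with $e\le m$. The next lemma lifts morphisms to tensor powers, a device Touzé [T] uses for divided powers.

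**Lemma 3.1.** *If $x\in\mathcal E$ satisfies (I$_e$) for all $e\le m$, there is a map $\varphi\colon\mathcal T^{\le m}\to\mathcal E$ sending $\Lambda^eV,\pi_e,\iota_e$ to $\Lambda^ex,\pi_e,\iota_e$ for $e\le m$. If $m=\infty$ and $\Lambda^{n+1}x=0$, then $\varphi$ factors through $\mathcal T_n$.*

*Proof.* Let $\lambda,\nu$ be compositions of $d$ with parts at most $m$, and let $g\colon\Lambda^\lambda V\to\Lambda^\nu V$ be a morphism in $\mathcal R_\infty$. By (F2) there are $u,v\in kS_d$ with $g\pi_\lambda=\pi_\nu u$ and $\iota_\nu g=v\iota_\lambda$. Hence
$$f:=\iota_\nu g\pi_\lambda=a_\nu u=va_\lambda\quad\text{in }kS_d.$$

On $x^{\otimes d}$ this identity reads $\iota_\nu\pi_\nu u=v\iota_\lambda\pi_\lambda$. Since $\otimes$ is exact, $\pi_\lambda$ is a deflation and $\iota_\nu$ is an inflation. So $\pi_\nu u$ kills $\ker\pi_\lambda$, and there is a unique morphism $\varphi(g)$ with
$$\varphi(g)\,\pi_\lambda=\pi_\nu u.\tag{1}$$
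It is also the unique morphism with
$$\iota_\nu\,\varphi(g)\,\pi_\lambda=f.\tag{2}$$

By (2), $\varphi(g)$ is independent of the choices and linear in $g$. Lifts $u$ can be composed and tensored, and a symmetry isomorphism lifts to a block permutation. So (1) shows that $\varphi$ is a symmetric monoidal functor. The lifts $u=1$ and $u=a_e$ show that it preserves $\pi_e$ and $\iota_e$. Extend it to finite sums and summands.

Now suppose $m=\infty$ and $\Lambda^{n+1}x=0$. If $g$ evaluates to zero on $k^n$, then $f$ annihilates $(k^n)^{\otimes d}$. By (F2), $f$ annihilates $x^{\otimes d}$, so $\varphi(g)=0$ by (2). By Lemma 2.2(c), $\varphi$ descends to the objects $\Lambda^\lambda V$ of $\mathcal R_n$ and all morphisms between them. It therefore extends to $\mathcal T_n$. ∎

Applying $\varphi$ to the multiplication and comultiplication of $\Lambda V$ gives the maps $\mu$ and $\delta$ of §1.2.

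Suppose that $x$ satisfies all (I$_d$) and that $\Lambda^{n+1}x=0$. Define
$$\Psi\colon D^b(\mathcal R_n)\xrightarrow{J^{-1}}K^b(\mathcal T_n)\xrightarrow{\ \varphi\ }K^b(\mathcal E)\longrightarrow D^b(\mathcal E).$$
This functor is $k$-linear, triangulated and symmetric monoidal, and it extends $\varphi$. By (F1),
$$\Psi(\Gamma^dV)\cong B_d(x),\qquad \Psi(S^dV)\cong C_d(x).\tag{3}$$
Identify $\mathcal E$ with its essential image in $D^b(\mathcal E)$. Lemma 2.1(b) gives
$$(\mathrm B_d)\iff\Psi(\Gamma^dV)\in\mathcal E,\qquad(\mathrm C_d)\iff\Psi(S^dV)\in\mathcal E.\tag{4}$$

**Lemma 3.2.** *If all (B$_d$) hold, then $\Psi(\mathcal R_n)\subseteq D^{\le0}$. If all (C$_d$) hold, then $\Psi(\mathcal R_n)\subseteq D^{\ge0}$.*

*Proof.* In the first case, (4) and monoidality show that $\Psi(\Gamma^\lambda V)\in\mathcal E$. The same then holds for summands of finite sums of these objects. Break the resolution of Lemma 2.2(a) into conflations. The long exact cohomology sequences and induction on the length of the resolution give the claim. The second case is dual. ∎

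### Proof of Theorem 1(a)

*Necessity.* An exact map preserves the action of $kS_d$, deflations, inflations and acyclic complexes. So it preserves $\Lambda^d$, $\mu$, $\delta$ and the Koszul conditions. By (F1), $F(V)$ is Koszul, and $\Lambda^{n+1}F(V)=0$.

*Existence.* Let $x$ be Koszul with $\Lambda^{n+1}x=0$. By Lemmas 3.2 and 2.1(a), $\Psi$ sends $\mathcal R_n$ into $\mathcal E$. Since $\mathcal E\to D^b(\mathcal E)$ is fully faithful and symmetric monoidal, $\Psi$ restricts to a map $F\colon\mathcal R_n\to\mathcal E$ with $F(V)\cong x$. It is exact by Lemma 2.1(c).

*Fullness.* Let $F,F'$ be exact maps and let $h\colon F(V)\to F'(V)$ be a morphism. Since $h^{\otimes d}$ commutes with $a_\lambda$, it induces a morphism of images
$$h_\lambda\colon F(\Lambda^\lambda V)\to F'(\Lambda^\lambda V).$$
By Lemma 2.2(c) and (F2), every morphism $\Lambda^\lambda V\to\Lambda^\nu V$ lifts to some $u\in kS_d$, and $u$ commutes with $h^{\otimes d}$. So the $h_\lambda$ define a monoidal natural transformation $F|_{\mathcal T_n}\to F'|_{\mathcal T_n}$.

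Applying it termwise to complexes gives a monoidal transformation $D^b(F)J\to D^b(F')J$. Since $J$ is a monoidal equivalence, this comes from a monoidal transformation $D^b(F)\to D^b(F')$. Its restriction to $\mathcal R_n$ extends $h$.

*Faithfulness.* The component at $V$ of a monoidal transformation determines the components at all $V^{\otimes d}$. These determine the components at the $\Gamma^\lambda V$, because $\Gamma^\lambda V\to V^{\otimes d}$ is an inflation. Every object receives a deflation from a finite sum of objects $\Gamma^\lambda V$, so all components are determined. ∎

### Proof of Theorem 1(b)

Take $n=\infty$ and argue by induction on $d$. The case $d=1$ is trivial. Let $d\ge2$ with $d\notin Q(k)$.

The greatest common divisor of the $\binom da$ for $0<a<d$ is $p$ if $d$ is a power of a prime $p$, and is $1$ otherwise. So these binomial coefficients generate the unit ideal of $k$. For $X\in\{\Lambda,\Gamma,S\}$, the composite
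$$X^dV\to X^aV\otimes X^{d-a}V\to X^dV$$
of comultiplication and multiplication is $\binom da$. Put $W_X=\bigoplus_{0<a<d}X^aV\otimes X^{d-a}V$. Then the total multiplication $W_X\to X^dV$ is a split epimorphism, and the total comultiplication is a split monomorphism.

Assume (I$_e$) for $e<d$. Then $\Lambda^dV$ lies in $\mathcal T^{\le d-1}$, so Lemma 3.1 gives $a_d=\varphi(\iota_d)\varphi(\pi_d)$ on $x^{\otimes d}$. The composite
$$\bigoplus_{0<a<d}x^{\otimes d}\longrightarrow\varphi(W_\Lambda)\longrightarrow\varphi(\Lambda^dV)$$
is a deflation followed by a split epimorphism, hence a deflation. It factors through $\varphi(\pi_d)$, which is therefore a deflation. Dually, $\varphi(\iota_d)$ is an inflation. This proves (I$_d$).

Now assume all the conditions (I), and (B$_e$) for $e<d$. Then $\Psi(W_\Gamma)\in\mathcal E$, so its summand $\Psi(\Gamma^dV)$ lies in $\mathcal E$. By (4) this is (B$_d$). The argument for (C$_d$) is the same. ∎

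## 4. Proof of Theorem 2

**(a)** We claim that if (C$_e$) holds for all $e<d$, then (C$_d$) is equivalent to exactness of $K_d(x)$.

Take $n=\infty$. For every $e$, the object $H^0\Psi(S^eV)=H^0C_e(x)$ is the object of coinvariants $S^ex$, and $H^0\Psi$ sends $V^{\otimes e}\to S^eV$ to the quotient map.

Let $K'$ be the resolution of $S^dV$ obtained by deleting the last term of $K_d(V)$. Its terms are $\Lambda^jV\otimes S^{d-j}V$ with $j\ge1$. By assumption, $\Psi$ sends them to the objects $\Lambda^jx\otimes S^{d-j}x$ of $\mathcal A$. It sends the differentials to the Koszul differentials, since these are induced from $\delta$ along the quotient maps.

Thus $K'$ is a finite resolution by objects on which $H^i\Psi$ vanishes for $i\ne0$. By dimension shifting, $K_d(x)$ with its last term deleted computes $H^*\Psi(S^dV)$. The claim follows from (4).

By induction on $d$, using the inductive step of Theorem 1(b) when $d\notin Q(k)$, all (C$_d$) hold if and only if $K_q(x)$ is exact for all $q\in Q(k)$. Passing to $\mathcal A^{\mathrm{op}}$ exchanges $B_d$ with $C_d$, and $K_d$ with $K_d^\vee$. This proves the criterion, and the statement on admissibility follows from Theorem 1.

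**Determinant twists.** For finite $n$, put $D=\Lambda^nV$. The category $\mathcal R_n$ is a full subcategory of $\mathrm{Rep}(GL_n)$. Since $k[GL_n]=k[M_n][\det^{-1}]$, every object of $\mathrm{Rep}(GL_n)$ lands in $\mathcal R_n$ after tensoring with a large power of $D$.

Given $M\in\mathcal R_n$, choose $m\ge1$ with $M'=M^*\otimes D^m\in\mathcal R_n$. Coevaluation and evaluation give morphisms in $\mathcal R_n$
$$c\colon D^m\to M\otimes M',\qquad e\colon M'\otimes M\to D^m,\tag{5}$$
and $(1\otimes e)(c\otimes1)\colon D^m\otimes M\to M\otimes D^m$ is an isomorphism.

**(b)** By the proof of (a), all (C$_d$) hold. By Lemma 3.2, $H=H^*\Psi$ sends $\mathcal R_n$ to graded objects in degrees $\ge0$. Since $\otimes$ is exact, the Künneth isomorphism makes $H$ monoidal. The object $H(D)$ is $L=\Lambda^nx$, in degree $0$.

Apply $H$ to (5). The map $H(c)$ lands in $H^0(M)\otimes H^0(M')$, and $H(e)$ kills all terms of positive degree. Hence the isomorphism $H\big((1\otimes e)(c\otimes1)\big)$ kills $L^{\otimes m}\otimes H^i(M)$ for $i>0$. Therefore
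$$L^{\otimes m}\otimes H^i(M)=0\qquad(i>0).\tag{6}$$
If $L$ is invertible, taking $M=\Gamma^dV$ proves (B$_d$).

For the other case, we show by induction on $n\geq0$ that $N=H^i(B_d(x))$ is $\otimes$-nilpotent for $i>0$, in any abelian 2-rig. For $n=0$ we have $x=0$.

For $n\ge1$, let $\mathcal I$ be the Serre tensor ideal generated by $L$. Its objects are those with a finite filtration whose factors are subquotients of objects $L\otimes Y$. In the abelian 2-rig $\mathcal A/\mathcal I$ we have $\Lambda^nx=0$, and all (C$_d$) still hold. By induction, $N^{\otimes a}\in\mathcal I$ for some $a$.

Take $m$ as in (6) for $M=\Gamma^dV$. Then $N^{\otimes am}$ has a finite filtration whose factors are subquotients of objects $L^{\otimes m}\otimes Y$. By (6), $N^{\otimes(am+1)}=0$. If $\mathcal A$ has no nonzero nilpotent objects, then $N=0$ and all (B$_d$) hold.

**(c)** Necessity is clear. Suppose the annihilators coincide. Then $\Lambda^{n+1}x=0$, and (2) shows that $\varphi\colon\mathcal T_n\to\mathcal A$ is faithful.

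In characteristic zero, $x$ is automatically Koszul. In characteristic $p$ we adapt the use of Steinberg modules in [CEH]. Let $M\in\mathcal R_n$ and $\rho=(n-1,\dots,1,0)$. Choose $r$ such that $(p^r-1)\rho+\omega$ is dominant for every weight $\omega$ of $M$. Put
$$St=\nabla((p^r-1)\rho)\cong\Delta((p^r-1)\rho).$$
By the tensor identity and Kempf vanishing [J], both $St\otimes M$ and its contravariant dual have $\nabla$-filtrations. So $St$ and $St\otimes M$ are polynomial tilting modules, and hence lie in $\mathcal T_n$ [Do].

It follows that $\varphi(St)\otimes\Psi(M)\cong\varphi(St\otimes M)$ is concentrated in degree $0$. Since $\varphi(St)\ne0$, the hypothesis on $\mathcal A$ gives $H^i\Psi(M)=0$ for $i\ne0$. By (4), $x$ is Koszul.

Let $F$ be the resulting exact map. If $M\ne0$, the map $e$ in (5) is surjective. Since $F(D^m)=\varphi(D^m)\ne0$, we get $F(M)\neq0$. Hence $F$ is faithful. ∎

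## 5. Proof of Theorem 3

**(a)** Let $\mathcal R^d$ be the degree $d$ part of $\mathcal R_2$. For $M\in\mathcal R^q$ with weight spaces $M_{(i,j)}$, put
$$M_{\rm top}=M_{(q,0)},\qquad M_{\rm mid}=\bigoplus_{i,j>0}M_{(i,j)}.$$
Both are exact functors of $M$. Consider the matrices
$$\epsilon=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad t=\begin{pmatrix}1&1\\0&0\end{pmatrix},\qquad w=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
On a representation of degree $d$, $\epsilon$ is the projection onto the weight space $(d,0)$. Since $\epsilon t=t$, we can define a $k$-linear functor
$$G\colon\mathcal R^q\to\mathrm{Vec},\qquad G(M)=\ker\big(t\colon M_{\rm mid}\to M_{\rm top}\big).$$

We claim that $t\colon M_{\rm mid}\to M_{\rm top}$ is surjective when $M=X\otimes Y$, with $X,Y$ of positive degrees $a,b$. The space $M_{\rm top}$ is spanned by tensors $\alpha\otimes\beta$ with $\alpha\in X_{(a,0)}$ and $\beta\in Y_{(b,0)}$. The vector $\alpha\otimes w\beta$ has weight $(a,b)$. Since $t\epsilon=tw\epsilon=\epsilon$, the matrix $t$ sends it to $\alpha\otimes\beta$. This proves the claim. By the snake lemma, $G(X\otimes Y)$ is exact in each variable.

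Define the graded abelian category
$$\mathcal A_q=\mathcal R^0\oplus\mathcal R^1\oplus\cdots\oplus\mathcal R^{q-1}\oplus\mathrm{Vec},$$
with the last summand in degree $q$. The degree $0$ part $\mathcal R^0=\mathrm{Vec}$ acts by tensoring with vector spaces. For $X,Y$ of positive degrees $a,b$, define their product to be

* $X\otimes Y$ if $a+b<q$;
* $G(X\otimes Y)$ if $a+b=q$;
* $0$ if $a+b>q$.

The associativity and symmetry constraints are those of $\mathcal R_2$, or their images under $G$. For factors $U$ of degree $0$ we use the canonical isomorphism $G(U\otimes M)\cong U\otimes G(M)$. Coherence is inherited from $\mathcal R_2$, and the product is exact by the claim. So $\mathcal A_q$ is an abelian 2-rig.

Let $x=V\in\mathcal R^1$. Since $a_3$ vanishes on $V^{\otimes3}$, we have $\Lambda^3x=0$. For $d<q$, the complexes $B_d(x)$ and $C_d(x)$ are those of $V$. For $d>q$ they are zero.

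For $d=q$ they are $G(Z)$, with $Z=B_q(V)$ or $Z=C_q(V)$. Since $q>2$, we have $\Lambda^qV=0$. So the claim applies to every term of $Z$, and we obtain an exact sequence of complexes
$$0\to G(Z)\to Z_{\rm mid}\xrightarrow{\ t\ }Z_{\rm top}\to0.$$
The last two complexes have cohomology only in degree $0$. For $Z=C_q(V)$, the long exact sequence proves (C$_q$). For $Z=B_q(V)$, it gives
$$H^1(B_q(x))\cong\operatorname{coker}\big(t\colon(\Gamma^qV)_{\rm mid}\to(\Gamma^qV)_{\rm top}\big).$$

The weight space $(i,q-i)$ of $\Gamma^qV$ is spanned by a sum of $\binom qi$ basis tensors, and $t$ sends each of them to $e_1^{\otimes q}$. For $0<i<q$ we have $\binom qi=0$ in $k$. Hence $H^1(B_q(x))\cong k$, and (B$_q$) fails. Passing to the opposite category exchanges (B) and (C).

**(b)** By (a) and Theorem 1, $\mathcal A_q$ is not admissible.

Say that an abelian 2-rig has property (N) if, for all objects $y$ and all $d$, the cohomology of $B_d(y)$ and $C_d(y)$ in nonzero degrees is $\otimes$-nilpotent. Projection to degree $0$ is an exact map $\mathcal A_q\to\mathrm{Vec}$ that kills only nilpotent objects. Vector spaces are Koszul, so $\mathcal A_q$ has (N).

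Property (N) passes to abelian sub-2-rigs and to quotients by Serre tensor ideals. For odd $p$, super vector spaces do not have (N). They have no nonzero nilpotent objects, and the odd line is not Koszul by Theorem 1 and [T, Example 2]. This proves (b).

**(c)** Say that an abelian 2-rig has property (P) if $\Gamma^2$ preserves epimorphisms. Vector spaces have (P), since their epimorphisms split.

Both of Touzé's operations preserve (P). Test maps are exact, commute with $\Gamma^2$, and jointly detect zero objects. An epimorphism in a Serre quotient is isomorphic to the image of an epimorphism. So it suffices to find an admissible category without (P).

Let $\mathcal W$ be the abelian 2-rig of finite-dimensional $k[\partial]/(\partial^2)$-modules from [V]. Here $\partial$ is primitive, and the symmetry is
$$\sigma(u\otimes v)=v\otimes u+\partial v\otimes\partial u.$$
Let $\mathcal A=\mathrm{Vec}\oplus\mathcal W\oplus\mathcal W$, in degrees $0,1,2$. Give it the graded tensor product induced from $\mathcal W$, with products of degree at least $3$ set to zero.

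Every object of $\mathcal A$ has the form $\mathbf 1^{\oplus m}\oplus N$ with $N^{\otimes3}=0$. The object $N$ is Koszul: the conditions for $d\le2$ are automatic in an abelian 2-rig, and the complexes vanish for $d\ge3$. Theorem 1 gives an exact map $\mathcal R_\infty\to\mathcal A$ with $V\mapsto N$. Precompose it with the exact map $\mathcal R_\infty\to\mathcal R_\infty$ given by $M\mapsto M(k^m\oplus-)$. The composite sends $V$ to $\mathbf 1^{\oplus m}\oplus N$. So $\mathcal A$ is admissible.

Let $P$ be the free module with basis $u$ and $v=\partial u$, and consider the epimorphism $P\to k$ in degree $1$. Since $(1+\sigma)(u\otimes u)=v\otimes v$, the object $\Gamma^2P$ is spanned by $u\otimes v+v\otimes u$ and $v\otimes v$. It maps to zero in $\Gamma^2k=k$. So (P) fails. ∎

## 6. Proof of Theorem 4

**(a)** An exact map on $\mathrm{Rep}(GL_n)$ restricts to an exact map $F$ on $\mathcal R_n$ with $L=F(D)$ invertible. Conversely, given such an $F$, define
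$$\widetilde F(M)=F(M\otimes D^m)\otimes L^{-m}\qquad(m\gg0).$$
The monoidal structure of $F$ identifies the values for different $m$ and makes $\widetilde F$ monoidal. The symmetry of $D\otimes D$, and hence of $L\otimes L$, is the identity. So these identifications do not depend on the order in which copies of $L$ are cancelled, and $\widetilde F$ is symmetric monoidal.

It is exact because any conflation becomes a conflation of $\mathcal R_n$ after a determinant twist. The displayed formula is forced on any extension of $F$, and it extends monoidal isomorphisms uniquely. Now apply Theorem 1.

**(b)** Let $\mathcal C$ be the category. Suppose $x$ is Koszul of rank $n$, and let $F\colon\mathrm{Rep}_{\mathbb Z}(GL_n)\to\mathcal C$ be the exact map from (a). Extend it by filtered colimits to a symmetric monoidal functor on ind-objects.

The regular representation $\mathcal O=\mathbb Z[GL_n]$ is the directed union of its finitely generated subrepresentations $M$ containing $1$, and these are $\mathbb Z$-free. So $A=F(\mathcal O)$ is a commutative algebra in $\mathcal C$. The usual equivariant isomorphism of $\mathcal O$-modules $\mathcal O\otimes V\cong\mathcal O^{\oplus n}$ gives $A\otimes x\cong A^{\oplus n}$.

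Each $F(M)$ is dualizable, hence flat, so $A$ is flat. Each map $\mathbb Z\to M$ is an inflation, because the counit splits it $\mathbb Z$-linearly. So $\mathbf 1\to F(M)$ is a pure monomorphism. Passing to the colimit, $Y\to A\otimes Y$ is a monomorphism for every $Y$. Thus $A$ is faithfully flat.

Conversely, suppose such an algebra $A$ exists. The functor $A\otimes-$ to $A$-modules is exact, faithful and symmetric monoidal. So a sequence that becomes split exact under it is pure exact. For $\mathbb Z^n$, the factorization of $a_d$ and the augmented bar and cobar complexes are split. The same therefore holds for $A^{\oplus n}$.

Hence $x$ is Koszul, $\Lambda^{n+1}x=0$, and $A\otimes\Lambda^nx\cong A$. By faithfully flat descent, $\Lambda^nx$ is invertible.

**(c)** We use Schäppi's theorem [S, §2]. It says that a Grothendieck tensor category with finitely presentable unit is $\mathrm{QCoh}$ of an Adams stack if and only if

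* it is generated by dualizable objects, and
* it admits a faithful, exact, cocontinuous symmetric monoidal functor to the modules over a commutative ring.

On an Adams stack, every vector bundle is a summand of one of constant positive rank. Such a bundle becomes free on a faithfully flat affine cover. It is therefore Koszul of that rank, by the argument in (b). This proves necessity.

For sufficiency we follow the strategy of Deligne and Schäppi, with (b) as the new input. The generators are dualizable by (a). An arbitrary tensor product of faithfully flat commutative algebras is faithfully flat, since flatness and purity of the unit pass to filtered colimits. So (b) gives a faithfully flat algebra $A_0$ over which all the generators are free.

Let $s\colon y\to\mathbf 1$ be an epimorphism, with $y$ a finite sum of generators. Over $A_0$ it becomes an epimorphism $(t_1,\dots,t_m)\colon A_0^{\oplus m}\to A_0$. This splits over the flat $A_0$-algebra
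$$A_s=\prod_{i=1}^m A_0[t_i^{-1}].$$

We check that $A_s$ is faithfully flat. Suppose that an $A_0$-module $M$ has $M[t_i^{-1}]=0$ for all $i$. Since filtered colimits are exact, $M$ is the union of the submodules $M_j=\bigcap_i\ker t_i^j$. Right exactness of $\otimes$ gives $M_j=\sum_it_iM_j$. Iterating this $mj$ times gives $M_j=0$. Hence $M=0$.

Let $A$ be the tensor product of $A_0$ and all the $A_s$. The module $A$ generates the category of $A$-modules in $\mathcal C$, because the generators of $\mathcal C$ become free. It is finitely presentable because $\mathbf 1$ is.

It is also projective. Given an epimorphism $M\to A$ of $A$-modules, pull it back along $\mathbf 1\to A$. Since $\mathbf 1$ is finitely presentable, some epimorphism $s\colon y\to\mathbf 1$ as above factors through this pullback. Then the split epimorphism $A\otimes s$ factors through $M\to A$, which therefore splits.

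Hence the category of $A$-modules is symmetric monoidally equivalent to the category of modules over the ring $\mathrm{End}_A(A)$. The functor $A\otimes-$ is the required functor.

**(d)** Call the category $\mathcal A$. Necessity follows by applying a fibre functor to vector spaces over an extension field.

For sufficiency, note that $\mathcal A$ has no nonzero nilpotent objects, because $Y$ is a retract of $Y\otimes Y^*\otimes Y$. By Theorem 2(b), every object $x$ is Koszul. For $x\ne0$, let $n$ be maximal with $L=\Lambda^nx\ne0$. By Theorem 1, $L$ is the image of $D$ under a map of 2-rigs, so the symmetry of $L\otimes L$ is the identity.

Dualizing one tensor factor in this equation shows that the identity of $L\otimes L^*$ factors through $\mathbf 1$. Thus $L\otimes L^*$ is a nonzero summand of $\mathbf 1$. Since $\mathrm{End}(\mathbf 1)=k$, it is isomorphic to $\mathbf 1$. So $x$ is Koszul of rank $n$.

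The category $\mathrm{Ind}\,\mathcal A$ has exact tensor product and finitely presentable unit. Applying (c) to it gives a fibre functor. ∎

## References

[AB] K. Akin, D. Buchsbaum, *Characteristic-free representation theory of the general linear group II*, Adv. Math. 72 (1988).

[ABW] K. Akin, D. Buchsbaum, J. Weyman, *Schur functors and Schur complexes*, Adv. Math. 44 (1982).

[BE] D. Benson, P. Etingof, *On cohomology in symmetric tensor categories in prime characteristic*, arXiv:2008.13149.

[BS] P. Balmer, M. Schlichting, *Idempotent completion of triangulated categories*, J. Algebra 236 (2001).

[BT] J. Baez, T. Trimble, *Tannaka reconstruction and the monoid of matrices*, arXiv:2504.03094.

[Bü] T. Bühler, *Exact categories*, Expo. Math. 28 (2010).

[C1] K. Coulembier, *Tannakian categories in positive characteristic*, arXiv:1812.02452.

[C2] K. Coulembier, *Invertible exterior powers*, arXiv:2507.14803.

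[CEH] K. Coulembier, I. Entova-Aizenbud, T. Heidersdorf, *Monoidal abelian envelopes and a conjecture of Benson and Etingof*, Algebra Number Theory 16 (2022).

[De] P. Deligne, *Catégories tannakiennes*, The Grothendieck Festschrift II, Birkhäuser, 1990.

[Do] S. Donkin, *On tilting modules for algebraic groups*, Math. Z. 212 (1993).

[DP] C. de Concini, C. Procesi, *A characteristic free approach to invariant theory*, Adv. Math. 21 (1976).

[E] P. Etingof, *Koszul duality and the PBW theorem in symmetric tensor categories in positive characteristic*, arXiv:1603.08133.

[G] J. A. Green, *Combinatorics and the Schur algebra*, J. Pure Appl. Algebra 88 (1993).

[H] M. Härterich, *Murphy bases of generalized Temperley–Lieb algebras*, Arch. Math. 72 (1999).

[J] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., AMS, 2003.

[Ke] B. Keller, *Derived categories and their uses*, Handbook of Algebra 1, 1996.

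[Kr] H. Krause, *Koszul, Ringel, and Serre duality for strict polynomial functors*, arXiv:1203.0311.

[S] D. Schäppi, *Which abelian tensor categories are geometric?*, arXiv:1312.6358.

[T] A. Touzé, *The universal property of strict polynomial functors*, arXiv:2607.00631.

[To] B. Totaro, *Projective resolutions of representations of GL(n)*, J. Reine Angew. Math. 482 (1997).

[V] S. Venkatesh, *Hilbert basis theorem and finite generation of invariants in symmetric fusion categories in positive characteristic*, Int. Math. Res. Not. 2016.
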